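\documentclass{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\title{Order-Optimal Limits on the Node Size of Codes\\ with Minimum Repair Bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\maketitle
\thispagestyle{empty}

\begin{abstract}
A file is stored on $n$ nodes, $\alpha$ symbols per node, so that any $k$ nodes suffice to \textit{reconstruct} it. A failed systematic node is \textit{regenerated} exactly from $d$ other nodes, each of which passes $\beta$ symbols. The repair bandwidth is minimum when $\alpha=r\beta$, where $r=d-k+1$. Shah, Rashmi, Kumar and Ramchandran proved that linear codes with $\beta=1$ cannot attain this minimum for $d\leq 2k-4$. For general $\beta$, the known constructions have $\alpha$ of about $r^{k/(r+1)}$, whereas the lower bound of Alrabiah and Guruswami is $\alpha\geq e^{\Omega(k/r)}$.

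In this paper we show that every linear code attaining the minimum has $\alpha\geq r^{(d-1)/(2r)}$. This removes the factor $\log r$ that separated the two exponents. For $k\geq r+2$ the smallest possible $\alpha$ lies between our bound and its square, and for $\beta=1$ the bound is exactly the theorem of Shah et al. We also show that $k\geq(1+\delta)r+1$, for a fixed $\delta>0$, forces $\alpha\geq r^{2-o(1)}$. This determines the optimal exponent of $r$ at every rate in $(1/2,2/3]$. The conjectured bound $k\leq(r+1)\log_r\alpha+O(1)$ follows when $\beta$ is at most $\sqrt r/2$ or at most $r^{1-o(1)}$. In general we obtain it only up to a factor of two.
\end{abstract}

\section{Introduction}
Let a file of $k\alpha$ symbols from a field $\F$ be encoded linearly and spread over $n$ nodes that hold $\alpha$ symbols each. The contents of any $k$ nodes must determine the file, and the first $k$ nodes, called \textit{systematic}, hold it in uncoded form. A systematic node that fails is rebuilt exactly from $d$ surviving nodes, each of which sends $\beta$ linear combinations of its symbols. Write
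\begin{equation}
r=d-k+1. \label{eq:r}
\end{equation}
The cut-set bound \cite{Dimakis} states that $r\beta\geq\alpha$. We call a code \textit{optimal} if
\begin{equation}
\alpha=r\beta. \label{eq:opt}
\end{equation}
Such codes are also known as minimum storage regenerating (MSR) codes, and $\alpha$ as their sub-packetization. Our question is how small $\alpha$ can be. For $r=1$ any scalar MDS code is optimal, so we take $r\geq2$ throughout.

Shah et al.\ \cite{Shah} settled the case $\beta=1$. They gave optimal codes for $k\leq r+2$, that is $d\geq2k-3$, and proved that none exists for larger $k$. Larger $k$ becomes possible when $\beta$ grows. Wang, Tamo and Bruck \cite{WTB} constructed optimal codes with
\begin{equation}
\alpha=r^{M},\qquad k=(r+1)M \label{eq:wtb}
\end{equation}
for every $M\geq1$, with $n=d+1$ and over sufficiently large fields. Codes that regenerate every node from any $d$ others are known with $\alpha=r^{\lceil n/(r+1)\rceil}$ \cite{LWHY}.

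On the converse side, Tamo, Wang and Bruck \cite{TWB} reduced the problem to one about $k-1$ subspaces. They also obtained the right bound for \textit{optimal-access} codes, in which nodes pass stored symbols without combining them; see also \cite{BVK}. For unrestricted linear codes, Goparaju, Tamo and Calderbank \cite{GTC} proved $k=O(r\log^2\alpha)$. Huang, Parampalli and Xian \cite{HPX} proved
\begin{equation}
k-1\leq\frac{\alpha^2-1}{r-1}\quad\text{and}\quad k-1\leq2\lambda\log_r\alpha. \label{eq:hpx}
\end{equation}
Here $\lambda\geq r$ is the number of the subspaces needed to span the whole space, for which their general estimate is $O(r\log\alpha)$. To our knowledge, the best general bound so far is that of Alrabiah and Guruswami \cite{AG},
\begin{equation}
\alpha\geq\left(\frac{r^2}{r^2-r+1}\right)^{(k-1)/2}. \label{eq:ag}
\end{equation}
It gives $k=O(r\log\alpha)$, which exceeds (\ref{eq:wtb}) by a factor of order $\log r$. They asked whether the base of the exponential can be raised to $r$, and conjectured that $k\leq(r+1)\log_r\alpha+O(1)$. The gap is widest when the rate $k/n$ is fixed, $d=n-1$, and $r$ grows. There all of these general bounds allow $\beta$ to stay bounded, while the constructions use $\beta$ polynomial in $r$ once the rate exceeds $1/2$.

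We prove that every optimal linear code satisfies
\begin{equation}
\alpha\geq r^{(d-1)/(2r)},\quad\text{i.e.,}\quad k\leq r+2+2r\log_r\beta. \label{eq:main}
\end{equation}
This is stronger than (\ref{eq:ag}) for every $r\geq2$, and it matches (\ref{eq:wtb}) to within a factor of two in the exponent. Setting $\beta=1$ returns the non-achievability theorem of \cite{Shah}. In terms of (\ref{eq:hpx}), it says that $\lambda$ may always be replaced by $r$.

Our second result removes the factor of two in the first range beyond that of \cite{Shah}. If $k\geq(1+\delta)r+1$ with $0<\delta\leq1$, then
\begin{equation}
\beta>\delta^2\,r\,2^{-20\sqrt{\log_2r}}. \label{eq:second}
\end{equation}
Since $\beta=r$ already permits $k=2r+2$, the optimal $\beta$ jumps from $1$ to $r^{1-o(1)}$ as the rate crosses $1/2$. We do not prove the conjecture of \cite{AG} for all parameters.

Section \ref{sec:subspace} states the problem in terms of subspaces. The bound (\ref{eq:main}) is proved in Section \ref{sec:main}, and (\ref{eq:second}) in Section \ref{sec:second}. Section \ref{sec:analysis} compares both with the constructions and with the conjecture.

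\section{Subspace Viewpoint} \label{sec:subspace}
The field $\F$ is arbitrary. We ask for regeneration of the systematic nodes only, and from one choice of helpers only. Precisely, an \textit{optimal code} is a linear code satisfying (\ref{eq:opt}) with these two properties.
\begin{enumerate}
\item \textit{Reconstruction:} Any $k$ nodes determine the file.
\item \textit{Regeneration:} There is a set of $r$ non-systematic nodes such that each systematic node is determined by $\beta$ linear combinations from each of these $r$ nodes and from each of the other $k-1$ systematic nodes.
\end{enumerate}
The combinations may depend on both the helper and the failed node. Every linear MSR code that can regenerate from any $d$ nodes is of this kind, after a change of basis that makes it systematic.

Let $V$ be a vector space of dimension $\alpha=r\beta$. Following \cite{AG}, an \textit{MSR subspace family} of size $m$ consists of $\beta$-dimensional subspaces $H_1,\ldots,H_m$ of $V$ and invertible linear maps $\Phi_{i,j}:V\to V$, for $1\leq i\leq m$ and $1\leq j\leq r$, such that $\Phi_{i,1}$ is the identity and
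\begin{align}
V&=\Phi_{i,1}H_i\oplus\cdots\oplus\Phi_{i,r}H_i, \label{eq:direct}\\
\Phi_{i,j}H_t&=H_t\qquad\text{for all }t\neq i. \label{eq:align}
\end{align}
Condition (\ref{eq:direct}) says that the useful components of the passed vectors are independent, and (\ref{eq:align}) says that the interference is aligned. Any subfamily is again an MSR subspace family.

\begin{lem}[\cite{TWB}] \label{lem:reduction}
An optimal code gives rise to an MSR subspace family of size $k-1$ with the same $r$ and $\beta$.
\end{lem}

For completeness, a proof is included in the Appendix.

For $S\subseteq\{1,\ldots,m\}$, let $\U_S$ be the space of linear maps $X:V\to V$ with $XH_i\subseteq H_i$ for all $i\in S$. It contains the identity, and it becomes smaller as $S$ grows. By (\ref{eq:align}),
\begin{equation}
\Phi_{t,j}X\in\U_{S\setminus\{t\}}\quad\text{for all }X\in\U_S\text{ and all }t,j. \label{eq:module}
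\end{equation}
These spaces were introduced by Alrabiah and Guruswami \cite{AG}, who showed that each new subspace reduces their dimension by a fixed factor. Deducing the linear independence of maps from (\ref{eq:direct}) goes back to \cite{GTC,HPX}. What we add is to follow the \textit{restrictions} of $\U_S$ to suitably chosen subspaces of $V$.

\section{Non-Achievability for $d>2r\log_r\alpha+1$} \label{sec:main}
Fix an MSR subspace family of size $m$, and bring in its subspaces one at a time. Write $\U_t=\U_{\{1,\ldots,t\}}$, so that $\U_0$ consists of all linear maps on $V$. For a subspace $Y\subseteq V$, put
\begin{equation}
\rho_t(Y)=\dim\{X|_Y:X\in\U_t\}.
\end{equation}
Since $\U_t$ contains the identity, $\rho_t(Y)\geq1$ whenever $Y\neq0$. We begin with an example that shows how the argument runs; the inequalities used in it are proved afterwards.

\subsection{Example}
Take $r=16$ and $\beta=2$, so that $\alpha=32$. The space $\U_0$ has dimension $1024$, and step $t$ lowers this dimension by at least $15\rho_t(H_t)$. Hence
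\[ \textstyle\sum_t\rho_t(H_t)\leq\lfloor1023/15\rfloor=68. \]
Stopping here gives $m\leq68$, which is the first bound in (\ref{eq:hpx}).

Now follow instead the restriction of $\U_t$ to the growing subspace $H_1+\cdots+H_t$. Its dimension starts at $0$ and ends at $1$ or more. Step $t$ adds at most $\rho_t(H_t)$ to it, so at most $68$ is added in all. Whenever $H_t$ meets the sum of its predecessors, step $t$ also takes away at least $16$. This can therefore happen at most $4$ times. Every other step enlarges the sum by two dimensions, which can happen at most $16$ times. Hence $m\leq20$, and $k\leq21$.

For larger $\beta$ we repeat this step. The intersections just considered span a second subspace, later $H_t$ meet that subspace, and so on. Each repetition gains another factor of $r$.

\subsection{Necessary Properties}

\begin{lem} \label{lem:submod}
For all subspaces $Y,Z\subseteq V$ and all $t$,
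\[ \rho_t(Y+Z)+\rho_t(Y\cap Z)\leq\rho_t(Y)+\rho_t(Z). \]
\end{lem}
\begin{IEEEproof}
Let $K(Y)=\{X\in\U_t:XY=0\}$, so that $\rho_t(Y)=\dim\U_t-\dim K(Y)$. We have $K(Y+Z)=K(Y)\cap K(Z)$ and $K(Y\cap Z)\supseteq K(Y)+K(Z)$. Taking dimensions gives the claim.
\end{IEEEproof}

\begin{lem} \label{lem:drop}
For every subspace $Y\subseteq V$ and $1\leq t\leq m$,
\[ \rho_t(Y)+(r-1)\,\rho_t(Y\cap H_t)\leq\rho_{t-1}(Y). \]
\end{lem}
\begin{IEEEproof}
Let $Z=Y\cap H_t$. By (\ref{eq:module}), the rule
\[ (X_1,\ldots,X_r)\longmapsto\textstyle\sum_{j=1}^r\Phi_{t,j}X_j \]
defines a linear map from $(\U_t|_Z)^r$ to $\U_{t-1}|_Z$. Each $X_j$ sends $Z$ into $H_t$, so this map is injective by (\ref{eq:direct}). Thus
\begin{equation}
r\,\rho_t(Z)\leq\rho_{t-1}(Z). \label{eq:rfold}
\end{equation}
Next, $\rho_t(Y)-\rho_t(Z)$ is the dimension of the space of maps in $\U_t|_Y$ that vanish on $Z$. Since $\U_t\subseteq\U_{t-1}$,
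\begin{equation}
\rho_t(Y)-\rho_t(Z)\leq\rho_{t-1}(Y)-\rho_{t-1}(Z). \label{eq:kernel}
\end{equation}
Add (\ref{eq:rfold}) and (\ref{eq:kernel}).
\end{IEEEproof}

\subsection{A Chain of Subspaces}
Set $F_0^{(t)}=V$ for all $t$, and $F_s^{(0)}=0$ for all $s\geq1$. For $t=1,\ldots,m$, define
\begin{align}
Z_s^{(t)}&=H_t\cap F_s^{(t-1)}, & s&\geq0,\\
F_s^{(t)}&=F_s^{(t-1)}+Z_{s-1}^{(t)}, & s&\geq1. \label{eq:chain}
\end{align}
If the $H_t$ are coordinate subspaces, as in an optimal-access code, then $F_s^{(t)}$ is spanned by the unit vectors lying in at least $s$ of $H_1,\ldots,H_t$. The chain thus stands in for the count of coordinates used in \cite{TWB}. By induction on $t$ we have $F_s^{(t)}\subseteq F_{s-1}^{(t)}$, and consequently
\begin{equation}
F_s^{(t-1)}\cap Z_{s-1}^{(t)}=Z_s^{(t)},\qquad s\geq1. \label{eq:meet}
\end{equation}
Finally, for $s\geq0$, let
\begin{equation}
B_s=\sum_{t=1}^m\rho_t\big(Z_s^{(t)}\big).
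\end{equation}

\begin{lem} \label{lem:count}
For every $s\geq0$, we have $m\leq sr+B_s$.
\end{lem}
\begin{IEEEproof}
By (\ref{eq:chain}) and (\ref{eq:meet}), for $u\geq1$,
\[ \dim F_u^{(t)}-\dim F_u^{(t-1)}=\dim Z_{u-1}^{(t)}-\dim Z_u^{(t)}. \]
Sum this over $t=1,\ldots,m$ and $u=1,\ldots,s$. As $Z_0^{(t)}=H_t$, we get
\[ m\beta=\sum_{u=1}^s\dim F_u^{(m)}+\sum_{t=1}^m\dim Z_s^{(t)}. \]
The first sum is at most $s\alpha=sr\beta$. Each term of the second is at most $\beta$, and at most $B_s$ of its terms are non-zero.
\end{IEEEproof}

\begin{lem} \label{lem:decay}
If $s\geq0$ and $r^s\leq\alpha^2$, then
\begin{equation}
(r-1)B_s+1\leq\alpha^2r^{-s}. \label{eq:decay}
\end{equation}
\end{lem}
\begin{IEEEproof}
Apply Lemma \ref{lem:drop} with $Y=V$ and sum over $t$. This gives $(r-1)B_0\leq\rho_0(V)-\rho_m(V)\leq\alpha^2-1$, which is the case $s=0$.

Let $s\geq1$. Lemma \ref{lem:submod} with (\ref{eq:meet}), followed by Lemma \ref{lem:drop} with $Y=F_s^{(t-1)}$, gives
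\begin{align*}
\rho_t\big(F_s^{(t)}\big)&\leq\rho_t\big(F_s^{(t-1)}\big)+\rho_t\big(Z_{s-1}^{(t)}\big)-\rho_t\big(Z_s^{(t)}\big)\\
&\leq\rho_{t-1}\big(F_s^{(t-1)}\big)+\rho_t\big(Z_{s-1}^{(t)}\big)-r\rho_t\big(Z_s^{(t)}\big).
\end{align*}
Summing over $t$ and using $F_s^{(0)}=0$, we obtain
\begin{equation}
\rho_m\big(F_s^{(m)}\big)+rB_s\leq B_{s-1}. \label{eq:rec}
\end{equation}
If $B_s=0$, then (\ref{eq:decay}) holds because $r^s\leq\alpha^2$. Otherwise $F_s^{(m)}\neq0$, and (\ref{eq:rec}) gives $rB_s+1\leq B_{s-1}$. This is the same as
\[ r\big((r-1)B_s+1\big)\leq(r-1)B_{s-1}+1, \]
and (\ref{eq:decay}) follows by induction on $s$.
\end{IEEEproof}

\subsection{The Bound}

\begin{thm} \label{thm:main}
Every optimal code satisfies
\begin{equation}
k\leq1+sr+\frac{\alpha^2r^{-s}-1}{r-1} \label{eq:family}
\end{equation}
for each integer $s$ with $0\leq s\leq2\log_r\alpha$. In particular,
\[ k\leq r+2+2r\log_r\beta,\quad\text{i.e.,}\quad\alpha\geq r^{(d-1)/(2r)}. \]
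\end{thm}
\begin{IEEEproof}
Lemmas \ref{lem:reduction}, \ref{lem:count} and \ref{lem:decay} give (\ref{eq:family}). Write $\beta^2=r^\sigma y$, where $\sigma\geq0$ is an integer and $1\leq y<r$. Take $s=\sigma+1$, so that $\alpha^2r^{-s}=ry$. Then (\ref{eq:family}) reads
\[ k\leq r+2+r\left(\sigma+\frac{y-1}{r-1}\right). \]
By concavity of the logarithm, $(y-1)/(r-1)\leq\log_ry$ for $1\leq y\leq r$. Also $\sigma+\log_ry=2\log_r\beta$, which proves the bound on $k$. The bound on $\alpha$ is the same inequality, rewritten with (\ref{eq:r}) and (\ref{eq:opt}).
\end{IEEEproof}

\textit{Remark:} The case $s=0$ of (\ref{eq:family}) is the first bound in (\ref{eq:hpx}). The case $s=1$ is
\begin{equation}
k\leq r+2+\frac{r}{r-1}\,(\beta^2-1). \label{eq:quadratic}
\end{equation}
Thus a fixed $\beta$ gains only a bounded number of systematic nodes over $\beta=1$, however large $r$ is.

\section{Non-Achievability for $k\geq(1+\delta)r+1$ and $\beta\leq r^{1-o(1)}$} \label{sec:second}
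By (\ref{eq:quadratic}), exceeding $k=r+2$ by a constant fraction of $r$ requires $\beta$ of order at least $\sqrt r$. We now raise this to $r^{1-o(1)}$. In this section the family has size $m\leq2r$.

\subsection{Approach}
When $m$ is well above $r$, there are many linear relations among the $H_i$. The part of $H_i$ involved in relations can shrink at most $\beta$ times as other subspaces are deleted. If $\beta$ is much smaller than $r$, we can therefore find a subfamily in which a few more deletions leave most of these parts unchanged. Their sum $G$ then survives those deletions. On the other hand, each batch of deletions multiplies the number of available maps on $G$ by a large factor, and a few batches produce too many maps.

The new maps might act only on the few parts that do change. To rule this out, we count maps modulo an arbitrary small subspace of the target. Section \ref{sec:main} used (\ref{eq:align}) only for $t<i$; here it is needed for all $t\neq i$.

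\subsection{A Rigid Subfamily}
For $T\subseteq\{1,\ldots,m\}$ and $i\in T$, let
\begin{equation}
Y_i(T)=H_i\cap\sum_{j\in T\setminus\{i\}}H_j.
\end{equation}
This subspace can only shrink when indices other than $i$ are removed from $T$.

\begin{lem} \label{lem:relations}
For every $T$ and every $i\in T$,
\begin{gather}
Y_i(T)\subseteq\sum_{j\in T\setminus\{i\}}Y_j(T), \label{eq:selfspan}\\
\sum_{j\in T}\dim Y_j(T)\geq(|T|-r)\beta. \label{eq:mass}
\end{gather}
\end{lem}
\begin{IEEEproof}
A vector of $Y_i(T)$ has the form $h_i=\sum_{j\neq i}h_j$ with $h_j\in H_j$. Solving this relation for $h_j$ shows that $h_j\in Y_j(T)$, which proves (\ref{eq:selfspan}). For (\ref{eq:mass}), add up the subspaces $H_j$, $j\in T$, one at a time. Each raises the dimension of the sum by at least $\beta-\dim Y_j(T)$, and the final dimension is at most $r\beta$.
\end{IEEEproof}

Let $N$ be a positive integer and $\gamma>0$. Call $T$ \textit{rigid} if, for every $A\subseteq T$ with $|A|\leq N$, at most $\gamma r$ indices $i\in T\setminus A$ have $Y_i(T\setminus A)\neq Y_i(T)$.

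\begin{lem} \label{lem:rigid}
There is a rigid set $T$ with $|T|\geq m-2N\beta/\gamma$.
\end{lem}
\begin{IEEEproof}
Start with $T=\{1,\ldots,m\}$. As long as $T$ is not rigid, replace it by $T\setminus A$, where $A$ violates the definition. Each replacement lowers $\sum_{i\in T}\dim Y_i(T)$ by more than $\gamma r$, and this sum is at most $2r\beta$ initially. So there are at most $2\beta/\gamma$ replacements, and each removes at most $N$ indices.
\end{IEEEproof}

\subsection{Maps Modulo a Small Subspace}
Fix $T$, and write $Y_i=Y_i(T)$ and $G=\sum_{i\in T}Y_i$. For $S\subseteq T$ and $\eta>0$ we define two quantities.
\begin{itemize}
\item $\varphi(S,\eta)$ is the least dimension of the image of $\U_S$ in $\Hom(G,V/P)$, over all subspaces $P\subseteq V$ with $\dim P\leq\eta\alpha$.
\item For $i\in S$, $b_i(S,\eta)$ is the least dimension of the image of $\U_S$ in $\Hom(Y_i,H_i/P_i)$, over all subspaces $P_i\subseteq H_i$ with $\dim P_i\leq\eta\beta$.
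\end{itemize}
Clearly $b_i(S,\eta)\leq\beta^2$. The identity map shows that $b_i(S,\eta)\geq1$ if $\dim Y_i>\eta\beta$. The next two lemmas pass from $b_i$ to $\varphi$ and back.

\begin{lem} \label{lem:growth}
Let $A\subseteq S\subseteq T$, and suppose that $b_t(S,\eta)\geq\mu$ for all $t\in A$. Then
\[ \varphi(S\setminus A,\eta/4)\geq|A|\,r\mu/4. \]
\end{lem}
\begin{IEEEproof}
Let $P\subseteq V$ have dimension at most $\eta r\beta/4$. For $t\in A$, put $V_{t,j}=\bigoplus_{u\leq j}\Phi_{t,u}H_t$. For $j=2,\ldots,r$, put
\[ P_{t,j}=\{h\in H_t:\Phi_{t,j}h\in P+V_{t,j-1}\}. \]
The map $\Phi_{t,j}$ identifies $H_t$ with $V_{t,j}/V_{t,j-1}$, and $P_{t,j}$ with the image of $P\cap V_{t,j}$ in this quotient. Hence
\[ \dim P_{t,j}=\dim(P\cap V_{t,j})-\dim(P\cap V_{t,j-1}), \]
and so $\sum_j\dim P_{t,j}\leq\eta r\beta/4$. Call the pair $(t,j)$ \textit{good} if $\dim P_{t,j}\leq\eta\beta$. Each $t\in A$ occurs in at least $r-1-r/4\geq r/4$ good pairs.

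For each good pair, choose a subspace $L_{t,j}\subseteq\U_S$ of dimension at least $\mu$ that maps injectively to $\Hom(Y_t,H_t/P_{t,j})$. For $X_{t,j}\in L_{t,j}$, the map
\[ X=\sum_{(t,j)\text{ good}}\Phi_{t,j}X_{t,j} \]
lies in $\U_{S\setminus A}$ by (\ref{eq:module}). It suffices to show that $XG\subseteq P$ forces every $X_{t,j}$ to be zero.

Suppose not. Choose $t$ such that some $X_{t,j}$ is non-zero, and take the largest such $j$. Let $y\in Y_t\subseteq G\cap H_t$. By (\ref{eq:align}), the terms of $X$ with first index other than $t$ send $y$ into $H_t=V_{t,1}$. The terms with first index $t$ and second index below $j$ send $y$ into $V_{t,j-1}$. Since $Xy\in P$, we get $\Phi_{t,j}X_{t,j}y\in P+V_{t,j-1}$, that is, $X_{t,j}y\in P_{t,j}$. This holds for all $y\in Y_t$, so $X_{t,j}=0$ by the choice of $L_{t,j}$, a contradiction.
\end{IEEEproof}

\begin{lem} \label{lem:spread}
Let $S\subseteq T$ satisfy $G=\sum_{i\in S}Y_i$, and suppose that $\varphi(S,4\eta)\geq\mu>0$. Then more than $2\eta r$ indices $i\in S$ have $b_i(S,\eta)\geq\mu/(2r)$.
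\end{lem}
\begin{IEEEproof}
Let $I$ be the set of these indices, and suppose that $|I|\leq2\eta r$. For $i\in S\setminus I$, let $P_i$ attain the minimum defining $b_i(S,\eta)$. Since $|S|\leq2r$, the subspace
\[ P=\sum_{i\in I}H_i+\sum_{i\in S\setminus I}P_i \]
has dimension at most $2\eta r\beta+2r\eta\beta=4\eta\alpha$. If $X\in\U_S$ sends $Y_i$ into $P_i$ for every $i\in S\setminus I$, then it sends $G$ into $P$. So the image of $\U_S$ in $\Hom(G,V/P)$ has dimension at most $\sum_{i\in S\setminus I}b_i(S,\eta)<\mu$, a contradiction.
\end{IEEEproof}

\subsection{The Bound}

\begin{thm} \label{thm:second}
Let $0<\delta\leq1$. Every optimal code with $k\geq(1+\delta)r+1$ satisfies
\begin{equation}
\beta>\frac{\delta^2\,r^{1-2/R}}{288\,R\,16^R} \label{eq:R}
\end{equation}
for each integer $R\geq1$. In particular, (\ref{eq:second}) holds.
\end{thm}
\begin{IEEEproof}
By Lemma \ref{lem:reduction} there is an MSR subspace family of size $m=\lceil(1+\delta)r\rceil\leq2r$. Set
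\begin{gather*}
w=\lfloor8r^{2/R}\rfloor+1,\qquad N=Rw,\\
\eta_u=\delta\,16^{-u}/8\quad(0\leq u\leq R),\qquad\gamma=\eta_R.
\end{gather*}
Suppose that (\ref{eq:R}) fails. As $w\leq9r^{2/R}$, we then have
\begin{equation}
\beta\leq\frac{\delta\gamma r}{4N}. \label{eq:small}
\end{equation}
In particular $\beta\leq r$. Since $\beta\geq1$, we also get $w\leq\gamma r$. By Lemma \ref{lem:rigid} and (\ref{eq:small}), there is a rigid set $T$ with $|T|\geq(1+\delta/2)r$. We use it to define $Y_i$, $G$, $\varphi$ and $b_i$.

\textit{Claim:} For each $u=0,\ldots,R$ there is a set $S_u\subseteq T$ with $|T\setminus S_u|=uw$ such that
\begin{enumerate}
\item $G=\sum_{i\in S_u}Y_i$, and
\item at least $2\eta_ur$ indices $i\in S_u$ have $b_i(S_u,\eta_u)\geq(w/8)^u$.
\end{enumerate}

For $u=0$, take $S_0=T$. By (\ref{eq:mass}), $\sum_{i\in T}\dim Y_i\geq\delta r\beta/2$. The terms that are at most $\eta_0\beta$ contribute at most $2r\eta_0\beta=\delta r\beta/4$. Hence at least $\delta r/4=2\eta_0r$ terms exceed $\eta_0\beta$, and each of these has $b_i(T,\eta_0)\geq1$.

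Now let $u<R$ and suppose that $S_u$ has been found. Call the indices in 2) \textit{candidates}. We remove $w$ candidates from $S_u$ one at a time, keeping property 1). Let $S$ be the current set, from which fewer than $w$ candidates have been removed so far. Then $|T\setminus S|\leq N$, so by rigidity at most $\gamma r$ indices $i\in S$ have $Y_i(S)\neq Y_i$. The set $S$ still contains more than $2\eta_ur-w\geq\gamma r$ candidates. Hence some candidate $i\in S$ has $Y_i(S)=Y_i$. By (\ref{eq:selfspan}),
\[ Y_i=Y_i(S)\subseteq\sum_{j\in S\setminus\{i\}}Y_j(S)\subseteq\sum_{j\in S\setminus\{i\}}Y_j, \]
so $i$ can be removed without losing property 1).

Let $S_{u+1}$ be the set left after $w$ removals. Since $\eta_u/4=4\eta_{u+1}$, Lemma \ref{lem:growth} with $A=S_u\setminus S_{u+1}$ gives
\[ \varphi(S_{u+1},4\eta_{u+1})\geq\frac{wr}{4}\left(\frac w8\right)^u=2r\left(\frac w8\right)^{u+1}. \]
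Lemma \ref{lem:spread} now gives property 2) for $S_{u+1}$. This proves the claim.

For $u=R$, the claim provides an index $i$ with
\[ b_i(S_R,\eta_R)\geq(w/8)^R>r^2\geq\beta^2, \]
which is impossible. Thus (\ref{eq:R}) holds.

Finally, put $x=\sqrt{\log_2r}\geq1$ and $R=\lceil x\rceil$. Then $r^{2/R}\leq2^{2x}$, $16^R\leq16\cdot2^{4x}$, $R\leq2^{R-1}\leq2^x$, and $288\cdot16\leq2^{13x}$. Substituting these in (\ref{eq:R}) gives (\ref{eq:second}).
\end{IEEEproof}

\textit{Remark:} The constants in Theorem \ref{thm:second} have not been optimized, and the theorem is of asymptotic interest only. For values of $r$ met in practice, Theorem \ref{thm:main} is the stronger bound.

\section{Analysis} \label{sec:analysis}

\subsection{Comparison with the Constructions}
Let $\alpha^*(k,r)$ be the least $\alpha$ for which an optimal code with $n=k+r$ exists over some field. Deleting a systematic node and setting its data to zero preserves optimality, and leaves $r$ and $\alpha$ unchanged \cite{Shah}. The codes (\ref{eq:wtb}) therefore show that
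\begin{equation}
\alpha^*(k,r)\leq r^{\lceil k/(r+1)\rceil}. \label{eq:upper}
\end{equation}

\begin{cor} \label{cor:square}
For $k\geq r+2$ and $d=k+r-1$,
\[ r^{(d-1)/(2r)}\leq\alpha^*(k,r)\leq r^{(d-1)/r}. \]
\end{cor}
\begin{IEEEproof}
The lower bound is Theorem \ref{thm:main}. The upper bound follows from (\ref{eq:upper}), since for $k\geq r+2$,
\[ \left\lceil\frac{k}{r+1}\right\rceil\leq\frac{k+r}{r+1}\leq\frac{k+r-2}{r}. \]
\end{IEEEproof}

Table \ref{tab:values} gives some numerical values. The bound (\ref{eq:hpx}) is weaker than (\ref{eq:ag}) in each of its rows. For the single pair $r=2$, $\alpha=4$, Ihringer \cite{Ihringer} showed that an MSR subspace family has size at most $6$, where our argument gives $7$.

\begin{table}[t]
\centering
\caption{Number $k$ of systematic nodes in an optimal code}
\label{tab:values}
\begin{tabular}{cc|c|cc}
$r$ & $\alpha$ & Achieved by (\ref{eq:wtb}) & Theorem \ref{thm:main} & Bound (\ref{eq:ag})\\
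\hline
2 & 16 & 12 & 16 & 20\\
4 & 16 & 10 & 14 & 27\\
4 & 256 & 20 & 30 & 54\\
16 & 256 & 34 & 50 & 184
\end{tabular}
\end{table}

\begin{cor} \label{cor:rate}
If $r\to\infty$ and $k/(k+r)$ tends to a limit greater than $1/2$, with $k\leq2r+2$ throughout, then $\alpha^*(k,r)=r^{2-o(1)}$.
\end{cor}
\begin{IEEEproof}
For some fixed $\delta>0$ and all large $r$ we have $k\geq(1+\delta)r+1$. Apply Theorem \ref{thm:second} and (\ref{eq:upper}).
\end{IEEEproof}

The exponent $2$ is also optimal when every node must be regenerated from any $d$ others. Indeed, for $k\leq2r+1$ and any $n>d$, such codes exist with $\alpha=r(2r-1)$, by the construction of Duursma and Wang \cite{DW} as completed by Wang et al.\ \cite{WMLZLL}.

\subsection{Comparison with the Conjecture}
The strongest form that the conjecture of \cite{AG} can take is
\begin{equation}
k\leq(r+1)\log_r\alpha+1=r+2+(r+1)\log_r\beta, \label{eq:conj}
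\end{equation}
because the codes of \cite{Shah} with $\beta=1$ attain equality here.

\begin{cor} \label{cor:conj}
Inequality (\ref{eq:conj}) holds for every optimal code with $\beta\leq\sqrt r/2$, and for every optimal code with $\beta\leq r\,2^{-24\sqrt{\log_2r}}$.
\end{cor}
\begin{IEEEproof}
The case $\beta=1$ is contained in Theorem \ref{thm:main}. Let $2\leq\beta\leq\sqrt r/2$, so that $r\geq16$. By (\ref{eq:quadratic}) it is enough to show that
\[ \frac{r(y-1)}{r-1}\leq\frac{r+1}{2}\log_ry\qquad\text{for }1\leq y\leq r/4. \]
The left side is linear in $y$, the right side is concave, and both vanish at $y=1$. At $y=r/4$ the left side is at most $r/4$, and the right side is at least $(r+1)/4$ because $\log_r4\leq1/2$. This proves the first statement.

For the second we may assume that $\beta>\sqrt r/2$. The hypothesis forces $r\geq256$, so $\log_r\beta>1/4$. Theorem \ref{thm:second} with $\delta=1/4$ gives $k<5r/4+1$, which implies (\ref{eq:conj}).
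\end{IEEEproof}

For larger $\beta$, Theorem \ref{thm:main} gives (\ref{eq:conj}) with the coefficient $2r$ in place of $r+1$. We do not know whether the coefficient $r+1$ is correct in general.

\appendix[Proof of Lemma \ref{lem:reduction}]
The argument is that of \cite{TWB}, and its first half is the interference alignment property of \cite{Shah} for general $\beta$.

\begin{IEEEproof}
Let systematic node $l$ store the column vector $\underline z_l\in\F^\alpha$. Number the $r$ non-systematic helpers $1,\ldots,r$, and let helper $j$ store $\sum_{l=1}^kC_{j,l}\,\underline z_l$. Each $\alpha\times\alpha$ matrix $C_{j,l}$ is invertible, since helper $j$ and the systematic nodes other than $l$ together determine the file.

Let $V$ be the space of row vectors of length $\alpha$. Let $W_{j,l}\subseteq V$ be spanned by the coefficient vectors that helper $j$ uses in regenerating node $l$, so that $\dim W_{j,l}\leq\beta$. We identify a passed symbol with its vector of coefficients in $V^k$. For a fixed $l$, the $r$ non-systematic helpers together pass the subspace
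\[ \Pi=\sum_{j=1}^r\{(xC_{j,1},\ldots,xC_{j,k}):x\in W_{j,l}\}, \]
whose dimension is at most $r\beta=\alpha$. Each systematic node $i\neq l$ passes a subspace of dimension at most $\beta$ that is supported on block $i$.

A linear form that is determined by other linear forms lies in their span. So every vector supported on block $l$ is the sum of an element of $\Pi$ and of vectors passed by systematic nodes. The projection of $\Pi$ to block $l$ is therefore onto, and hence bijective. It follows that $\dim W_{j,l}=\beta$ and
\begin{equation}
V=W_{1,l}C_{1,l}\oplus\cdots\oplus W_{r,l}C_{r,l}. \label{eq:app1}
\end{equation}
By bijectivity, every element of $\Pi$ occurs in one of these sums. Its component in a block $i\neq l$ must thus lie in the subspace passed by node $i$. Each $W_{j,l}C_{j,i}$ has dimension $\beta$, so it equals that subspace, and
\begin{equation}
W_{1,l}C_{1,i}=\cdots=W_{r,l}C_{r,i}\qquad\text{for }i\neq l. \label{eq:app2}
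\end{equation}

For $1\leq i\leq k-1$, define $H_i=W_{j,i}C_{j,k}$, which does not depend on $j$ by (\ref{eq:app2}). Define
\[ \Phi_{i,j}(v)=v\,C_{j,k}^{-1}\,C_{j,i}\,C_{1,i}^{-1}\,C_{1,k}. \]
These maps are invertible, and $\Phi_{i,1}$ is the identity. Since $\Phi_{i,j}H_i=W_{j,i}C_{j,i}\,C_{1,i}^{-1}C_{1,k}$, condition (\ref{eq:direct}) follows from (\ref{eq:app1}). For $t\neq i$ with $t\leq k-1$, (\ref{eq:app2}) gives
\[ \Phi_{i,j}H_t=W_{j,t}C_{j,i}\,C_{1,i}^{-1}C_{1,k}=W_{1,t}C_{1,k}=H_t, \]
which is (\ref{eq:align}).
\end{IEEEproof}

\end{document}
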